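\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}

\title[A leave-one-out proof of homogeneous regularity]{A leave-one-out proof of the homogeneous hypergraph regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tong proved a homogeneous regularity lemma, with polynomially many uniformly definable parts, for $(k+1)$-ary relations in an NIP strongly $k$-distal theory. More generally, he proved it for relations with a $k$-strong honest definition in an NIP theory. We give a short proof of the full result from the definitions. For error $\delta$, the parts are the types, in finitely many formulas, over $O(1/\delta)$ random points. One application of Ramsey's theorem and compactness shows that all but boundedly many entries of any list are ``decided'' by the other entries. By symmetry, a random sample then decides most points. NIP is needed only to count the parts.
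\end{abstract}

\maketitle

\section{The theorem}

\subsection*{Definitions}
Let $T$ be a complete $L$-theory with monster model $U$, where $|U|\geq2$, and let $k\geq1$. Tuples are finite. Write $x=(x_1,\dots,x_k)$ and $v=(x_1,\dots,x_k,y)$, where each $x_i$ and $y$ is a tuple of variables. The subscript ${\neq}i$ means that the $i$th entry is omitted. We call $v_{\neq1},\dots,v_{\neq k+1}$ the \emph{faces} of $v$. Given partitions $\PP_i$ of $U^{v_{\neq i}}$ for $i\in[k+1]$, their \emph{cells} are the non-empty sets
\[
\{v: v_{\neq i}\in P_i\text{ for all }i\in[k+1]\},\qquad P_i\in\PP_i .
\]
A set is \emph{$\varphi$-homogeneous} if $\varphi$ has constant truth value on it.

The theory $T$ is \emph{strongly $k$-distal} \cite{Walker} if the following holds for all infinite sequences $I,J$ and all tuples $b$ and $a=(a_1,\dots,a_k)$. If $I+J$ is indiscernible over $a$, and $I+b+J$ is indiscernible over $a_{\neq i}$ for each $i\in[k]$, then $I+b+J$ is indiscernible over $a$.

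A \emph{$k$-strong honest definition of degree $N$} for $\varphi(x;y)$ \cite[Definition 4.9]{Tong} is an $L$-formula
\[
\gamma(x,y;z)=\bigwedge_{i=1}^{k+1}\psi_i(v_{\neq i};z_i),\qquad z=(z_1,\dots,z_{k+1}),
\]
with the following property. For every $a\in U^x$ and every finite $B\subseteq U$ with $|B|\geq2$, there are $c_1,\dots,c_N\in B^z$ such that for every $b\in B^y$ there is $l\in[N]$ for which $\gamma(a,b;c_l)$ holds and $\varphi(x;b)$ has constant truth value on the set defined by $\gamma(x,b;c_l)$.

A \emph{measure} is a finitely additive probability measure on the $U$-definable sets in given variables. A measure $\nu(y)$ is \emph{finitely approximated} in a small model $M$ if, for every formula $\chi(y;z)$ and every $\varepsilon>0$, there is a finite average $\lambda$ of point masses on $M^y$ with
\[
|\nu(\chi(y;c))-\lambda(\chi(y;c))|\leq\varepsilon\qquad\text{for all }c\in U^z.
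\]
The normalised counting measure on a finite subset of $M^y$ is a trivial example. In an NIP theory, the measures finitely approximated in $M$ are exactly those \emph{generically stable} over $M$ (\cite{HPS}; \cite[Theorem 7.29]{Guide}). Tong also uses this as his working definition of generic stability. For such $\nu$ and any measure $\mu(x)$, the product is
\[
(\nu\otimes\mu)(\chi(x,y))=\int\nu(\chi(a,y))\,d\mu(a).
\]
This makes sense in any theory, since the integrand is a uniform limit of finite averages of indicator functions of definable sets.

\begin{theorem}\label{main}
Let $\varphi(x;y,u)$ be an $L$-formula. Assume one of the following:
\begin{itemize}
\item[(A)] $T$ is strongly $k$-distal;
\item[(B)] $\varphi$ has a $k$-strong honest definition, with $(y,u)$ as its last variable.
\end{itemize}
Then for every $\delta\in(0,1]$ there are $K\in\mathbb N$ and $L$-formulas $\theta_1,\dots,\theta_{k+1}$ such that the following holds. Let $M$ be a small model, $e\in M^u$, $\mu(x)$ any measure, and $\nu(y)$ a measure finitely approximated in $M$. Then there are partitions $\PP_i$ of $U^{v_{\neq i}}$ for $i\in[k+1]$, each with at most $K$ parts, such that:
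\begin{itemize}
\item[(i)] each part of $\PP_i$ is defined by an instance of $\theta_i$ with parameters in $M$;
\item[(ii)] the $\varphi(x;y,e)$-homogeneous cells have total $(\nu\otimes\mu)$-measure at least $1-\delta$.
\end{itemize}
If $T$ is NIP, then $K\leq D\delta^{-D}$. In general, $\log_2K\leq D\delta^{-D}$. Here $D$ depends only on $T$, on $\varphi$, and in case \textup{(B)} on the given definition and its degree.
\end{theorem}

\subsection*{Previous proofs}
For NIP theories, Theorem~\ref{main} is due to Tong \cite{Tong,Thesis}. Case (B) is his main theorem in its most general form \cite[Theorem 5.15]{Tong}, and he deduces case (A) through \cite[Theorem 4.12]{Tong}. The distal case $k=1$ is due to Chernikov and Starchenko \cite{CSt}; see also Simon \cite{Note}.

Tong's proof has three stages.
\begin{enumerate}
\item A lemma of Walker on products with finitely satisfiable types, and a compactness argument in a saturated pair of structures, give non-uniform $k$-strong honest definitions.
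\item A second compactness argument and Matou\v sek's $(p,q)$-theorem \cite{Mat} make these definitions uniform, following Chernikov and Simon \cite{CSi}.
\item The quantitative Vapnik--Chervonenkis theorem gives a cutting lemma. The partitions are built from it and counted by the Sauer--Shelah lemma.
\end{enumerate}
Chernikov and Westhead \cite[Corollary 3.33]{CW} independently proved a version of case (A) for NIP theories. Their proof goes through indiscernible measures, $k$-smooth measures and a packing lemma. It gives no bound on $K$, and it needs an extra hypothesis for uniform definability. These are the only two proofs we know of for general $k$.

\subsection*{What is new}
The new step is Lemma~\ref{key}, a finite form of strong $k$-distality that follows directly from the definition. It replaces stages (1) and (2), so in case (A) no honest definition is ever constructed. The one-line symmetry estimate \eqref{loo} then replaces the Vapnik--Chervonenkis bound and the cutting lemma, in both cases (A) and (B).

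The whole proof is in Sections~\ref{seclemma} and~\ref{secproof}. It uses only compactness, Ramsey's theorem and the Sauer--Shelah lemma. It also gives the regularity lemma without NIP, which answers the second question of \cite[Problem 5.16]{Tong}. We do not know whether $K$ can be taken polynomial without NIP.

Section~\ref{secshd} is not needed for Theorem~\ref{main}. It shows that the same lemma recovers Tong's other theorem, the characterisation of NIP strongly $k$-distal theories by $k$-strong honest definitions.

\subsection*{Borrowed ideas}
The property in Lemma~\ref{key} is a version, for cells, of the finite \emph{inference dimension} of Kane, Lovett, Moran and Zhang \cite{KLMZ}, who also exploit it by symmetry. Estimate \eqref{loo} is the classical leave-one-out argument of learning theory; see for example \cite{HLW}. The use of Boolean atoms as parts, the two universal formulas in case (B), and the routine treatment of the parameter $e$ and of Corollary~\ref{one} follow \cite{Tong}.

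\section{All but boundedly many entries are decided by the others}\label{seclemma}

Fix $\varphi(x;y)$. An \emph{$i$-face formula} is an $L$-formula $\chi(v_{\neq i};z)$. Let $\Delta$ be a finite set of face formulas, each assigned to a face, and let $C\subseteq U$ be finite. Let $\PP_i(C)$ be the partition of $U^{v_{\neq i}}$ according to the truth values of all $\chi(v_{\neq i};c)$, where $\chi\in\Delta$ is an $i$-face formula and $c\in C^z$. The cells of these partitions are the \emph{$C$-cells}. When a tuple or a list of tuples is used as $C$, we mean its set of coordinates.

Say that $C$ \emph{decides} $(a,b)$ if the $C$-cell containing $(a,b)$ is $\varphi$-homogeneous. This remains true if $C$ is enlarged. For tuples $c$ of a fixed length, ``$c$ decides $(a,b)$'' is expressed by an $L$-formula in $a,b,c$.

Given $a\in U^x$ and a list $b_0,\dots,b_m\in U^y$, with repetitions allowed, call an index $j$ \emph{exceptional} if $b_{\neq j}$ does not decide $(a,b_j)$.

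\begin{lemma}\label{key}
Suppose that \textup{(A)} $T$ is strongly $k$-distal, or \textup{(B)} $\varphi(x;y)$ has a $k$-strong honest definition. Then there are a finite $\Delta$ and $n\geq1$ such that, for every $a$, every finite list has at most $n$ exceptional indices.
\end{lemma}

\begin{proof}
(A) Suppose not. We claim that there are $a$, $(b_j)_{j\in\mathbb Z}$ and $(a',b')$ such that:
\begin{itemize}
\item[(a)] $(b_j)_{j\in\mathbb Z}$ is indiscernible over $a$;
\item[(b)] each face of $(a',b')$ has the same type over $b_{\neq0}$ as the corresponding face of $(a,b_0)$;
\item[(c)] $\varphi(a';b')\Leftrightarrow\neg\varphi(a;b_0)$.
\end{itemize}
A finite fragment of these conditions involves only indices $|j|\leq r$, finitely many formulas in (a), and a finite set $\Delta$ of face formulas in (b). For this $\Delta$, the number of exceptional indices is unbounded. So by Ramsey's theorem, for some $a$, some list has $2r+1$ exceptional indices whose entries satisfy the fragment of (a). Rename these entries $b_{-r},\dots,b_r$. Since the middle one is not decided by the others, some $(a',b')$ satisfies (c) and the fragment of (b). The claim follows by compactness.

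Put $I=(b_j)_{j<0}$ and $J=(b_j)_{j>0}$. By (a), and (b) for the last face, $I+J$ is indiscernible over $a'$. By (a), and (b) for a face $i\leq k$, $I+b'+J$ is indiscernible over $a'_{\neq i}$. Strong $k$-distality now makes $I+b'+J$ indiscernible over $a'$. Using this, then (b), then (a), we get
\[
\varphi(a';b')\iff\varphi(a';b_1)\iff\varphi(a;b_1)\iff\varphi(a;b_0),
\]
which contradicts (c).

(B) Let $\gamma(x,y;z)=\bigwedge_i\psi_i$ be the given definition, of degree $N$. Let $\Delta$ consist of the $\psi_i$, the $(k+1)$-face formula $\varphi(x;y')$ with parameter $y'$, and the $1$-face formulas
\[
y=y',\qquad \forall x\,\bigl(\gamma(x,y;z)\to\varphi(x;y)\bigr),\qquad
\forall x\,\bigl(\gamma(x,y;z)\to\neg\varphi(x;y)\bigr).
\]
Fix $a$ and a list, and let $B$ be the set of coordinates of the list. The formulas $\varphi(x;y')$ and $y=y'$ ensure that $b$ decides $(a,b)$, so a constant list has at most one exceptional index. For any other list $|B|\geq2$, and the definition supplies $c_1,\dots,c_N\in B^z$.

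For each $j$ there is $l$ such that $(a,b_j)$ satisfies $\gamma(x,y;c_l)$ and one of the two universal formulas with $z=c_l$. Every point of its $c_l$-cell satisfies the same two formulas, so $c_l$ decides $(a,b_j)$. Now mark, for each of the $N|z|$ coordinates of $c_1,\dots,c_N$, one index whose entry contains it. No unmarked index is exceptional, so $n=N|z|+1$ works.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secproof}

We may assume that $u$ is absent. Indeed, treat $(y,u)$ as one variable and give it the measure $\chi(y,u)\mapsto\nu(\chi(y,e))$. This measure is finitely approximated in $M$: append $e$ to each approximating point. Then substitute $u=e$ in the resulting partitions.

Take $\Delta$ and $n$ from Lemma~\ref{key}. Let $b_0,\dots,b_m$ be independent samples from any finitely supported distribution on $U^y$. For fixed $a$, all $m+1$ indices are equally likely to be exceptional, and at most $n$ of them are. Hence
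\begin{equation}\label{loo}
\Pr\bigl[(b_1,\dots,b_m)\text{ does not decide }(a,b_0)\bigr]\leq\frac{n}{m+1}\qquad\text{for every }a\in U^x.
\end{equation}

\emph{Choosing the partitions.} Put $m=\lceil2n/\delta\rceil$ and $w=(y_1,\dots,y_m)$. Let $\beta(x,y;w)$ be the formula ``$w$ does not decide $(x,y)$''. Thus $\beta(x,y;c)$ defines the union of the non-homogeneous $c$-cells. Choose a finite average $\lambda$ of point masses on $M^y$ that is within $\delta/2$ of $\nu$ on every set $\beta(a,y;c)$. (For a finite counting measure, take $\lambda=\nu$.) Sample $b_0,\dots,b_m$ independently from $\lambda$ and put $c=(b_1,\dots,b_m)$. The expectation over $c$ is a finite sum, so it commutes with the integral, and \eqref{loo} gives
\[
\E_c\,(\nu\otimes\mu)(\beta(x,y;c))
\leq\frac\delta2+\int\E_c\,\lambda(\beta(a,y;c))\,d\mu(a)
\leq\frac\delta2+\frac{n}{m+1}\leq\delta .
\]
So for some $c$ from $M$, the partitions $\PP_i=\PP_i(c)$ satisfy (ii).

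\emph{Defining the parts.} Let $\chi_1(v_{\neq i};w),\dots,\chi_s(v_{\neq i};w)$ list all the formulas obtained from the $i$-face formulas of $\Delta$ by substituting coordinates of $w$ for the parameter variables. Each part of $\PP_i(c)$ is defined by
\begin{equation}\label{theta}
\theta_i(v_{\neq i};w,t,t')=\bigwedge_{l=1}^{s}\bigl(\chi_l(v_{\neq i};w)\leftrightarrow t_l=t'_l\bigr),
\end{equation}
with $w=c$ and with $t_l,t'_l$ chosen from any fixed two elements of $M$. The formula $\theta_i$ depends only on $\Delta$ and $m$. This proves (i).

\emph{Counting the parts.} Since $\Delta$ is fixed, $s$ is bounded by a polynomial in $m=O(1/\delta)$. There are at most $2^s$ parts. If $T$ is NIP, the Sauer--Shelah lemma \cite[Lemma 6.4]{Guide} gives for each $\chi\in\Delta$ a number $d_\chi$ such that any $s$ instances of $\chi$ realise at most $(s+1)^{d_\chi}$ patterns of truth values. There are then at most $\prod_{\chi\in\Delta}(s+1)^{d_\chi}$ parts, which is polynomial in $1/\delta$. \qed

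\medskip
The versions with a single partition \cite[Corollaries 5.17 and 5.18]{Tong} follow in the usual way.

\begin{corollary}\label{one}
In Theorem~\ref{main}, suppose that $T$ is NIP and that $x_1,\dots,x_k,y$ have the same length. Let $V\subseteq U^y$ be definable. Then there is one partition of $V^k$, with at most $K^{k+1}$ parts, whose homogeneous cells in $V^{k+1}$ have total $\nu^{\otimes(k+1)}$-measure at least $(1-\delta)\nu(V)^{k+1}$. Its parts are traces on $V^k$ of instances over $M$ of one formula, which does not depend on $M,e,\nu,V$. In particular, this applies to a finite $V\subseteq M^y$ with its normalised counting measure.
\end{corollary}

\begin{proof}
Assume $\nu(V)>0$. The measure $\nu$ conditioned on $V$ is finitely approximated in $M$. Indeed, given $\chi(y;z)$ and $\varepsilon\leq1$, approximate $\nu$ within $\varepsilon\nu(V)/2$ on the sets $(\chi(y;z)\vee t=t')\wedge y\in V$, which include $V$ itself, and keep the approximating points that lie in $V$. Apply Theorem~\ref{main} to this conditioned measure, with $\mu$ equal to $\nu^{\otimes k}$ conditioned on $V^k$. Their product is $\nu^{\otimes(k+1)}$ conditioned on $V^{k+1}$. Take the common refinement of $\PP_1,\dots,\PP_{k+1}$ and restrict it to $V^k$.
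\end{proof}

\section{Recovering strong honest definitions}\label{secshd}

For NIP theories, the equivalence of (1) and (3) below is \cite[Theorem 4.12]{Tong}. Condition (2) is, to our knowledge, a new characterisation. We use two classical results here.
\begin{itemize}
\item \emph{The minimax theorem.} Let $R\subseteq Y\times Z$, with $Y,Z$ finite and non-empty. Suppose that every distribution on $Y$ gives mass at least $1/2$ to some fibre $R(\cdot,c)$. Then some distribution on $Z$ gives mass at least $1/2$ to every fibre $R(b,\cdot)$.
\item \emph{The $\varepsilon$-net theorem} \cite{HW}. For every $d$ there is $h$ with the following property. Given a distribution on a finite set and a family of subsets of VC-dimension at most $d$, some set of at most $h$ points meets every member of mass at least $1/2$.
\end{itemize}
Combining the two is a standard device; see \cite{AK,MY}.

\begin{theorem}\label{char}
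Conditions \textup{(1)} and \textup{(2)} are equivalent. If $T$ is NIP, they are also equivalent to \textup{(3)}.
\begin{enumerate}
\item $T$ is strongly $k$-distal.
\item Every $\varphi(x_1,\dots,x_k;y)$ satisfies the conclusion of Lemma~\ref{key}.
\item Every $\varphi(x_1,\dots,x_k;y)$ has a $k$-strong honest definition.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{key} gives (1)$\Rightarrow$(2) and (3)$\Rightarrow$(2).

(2)$\Rightarrow$(3), assuming NIP. Take $\Delta,n$ for $\varphi$. Fix $a$ and a finite $B$ with $|B|\geq2$, and put $Y=B^y$. By \eqref{loo} with $m=2n$, for every distribution on $Y$ some $c\in Y^{2n}$ decides $(a,b)$ for a set of $b$ of mass at least $1/2$. By the minimax theorem, some distribution on $Y^{2n}$ gives mass at least $1/2$ to each of the sets
\[
\{c\in Y^{2n}: c\text{ decides }(a,b)\},\qquad b\in Y.
\]
These sets are traces of instances of one formula, so by NIP their VC-dimension is bounded independently of $a$ and $B$. By the $\varepsilon$-net theorem, boundedly many tuples meet them all. Concatenate these tuples, with repetitions if needed, to get a tuple $c$ from $B$ of fixed length that decides $(a,b)$ for every $b\in Y$.

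Let $\gamma=\bigwedge_i\theta_i$, with $\theta_i$ as in \eqref{theta} for tuples $w$ of this length. Every $c$-cell is defined by an instance of $\gamma$ over $B$, and the number of $c$-cells has a bound $N$ independent of $a$ and $B$. For each $b\in Y$, the cell containing $(a,b)$ is homogeneous. So $\gamma$ is a $k$-strong honest definition of degree $N$.

(2)$\Rightarrow$(1). Let $I,b,J,a$ satisfy the hypotheses in the definition of strong $k$-distality. Let $d_0$ be a finite increasing tuple from $I+b+J$ containing $b$, and let $\varphi(x;y)$ be a formula with $y$ matching $d_0$. It suffices to find an increasing tuple $d$ from $I+J$ with $\varphi(a;d_0)\Leftrightarrow\varphi(a;d)$. Take $\Delta,n$ for $\varphi$.

As $I$ and $J$ are infinite, we can write $d_0=pf_0q$, where $f_0$ contains $b$, there are infinitely many terms of $I$ between $p$ and $f_0$, and there are infinitely many terms of $J$ between $f_0$ and $q$. Here $p$ and $q$ may be empty. In these two gaps choose successive increasing blocks $f_{-n-1},\dots,f_{-1}$ and $f_1,\dots,f_{n+1}$, each as long as $f_0$. Put $d_j=pf_jq$. Then $(d_j)_j$ is indiscernible over each $a_{\neq i}$, and $(d_j)_{j\neq0}$ is indiscernible over $a$.

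Some index $j$ of the list $d_1,\dots,d_{n+1}$ is not exceptional. Put
\[
c=(d_1,\dots,d_{j-1},d_{j+1},\dots,d_{n+1}),\qquad
c'=(d_{1-j},\dots,d_{-1},d_1,\dots,d_{n+1-j}).
\]
By indiscernibility, $ac'\equiv ac$, and $a_{\neq i}d_0c'\equiv a_{\neq i}d_jc$ for each $i\in[k]$. Let $\sigma$ be an automorphism fixing $a$ and sending $c'$ to $c$. Then $(a,\sigma d_0)$ lies in the $c$-cell of $(a,d_j)$, which is homogeneous. Hence $\varphi(a;d_0)\Leftrightarrow\varphi(a;\sigma d_0)\Leftrightarrow\varphi(a;d_j)$, and $d=d_j$ works.
\end{proof}

\begin{remark}
Tong asks whether a formula with a $k$-strong honest definition has one of degree $1$ \cite[Problem 4.11]{Tong}. In an NIP theory it does. By Lemma~\ref{key}(B), the proof of (2)$\Rightarrow$(3) applies to such a formula. We modify that proof using uniform definability of types over finite sets \cite{CSi}. This gives, for each formula $\chi(x_{\neq i},y;w)$, a formula $\chi^*(y,w;z)$ with the following property: for all $a$ and all finite $B$ with $|B|\geq2$, some instance of $\chi^*$ over $B$ agrees with $\chi(a_{\neq i},y;w)$ on tuples from $B$.

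For $i\leq k$, replace $t_l=t'_l$ in \eqref{theta} by this instance of $\chi_l^*$. For $i=k+1$, the required $t,t'$ already do not depend on $b$. A single instance of $\gamma$ now has, at every $b\in B^y$, the same fibre as the $c$-cell of $(a,b)$. So the degree is $1$.
\end{remark}

\end{document}
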